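\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Tr{{\rm Tr}}
\def\diag{{\rm diag}}
\def\ad{{\rm ad}}
\def\p{\partial}
\def\D{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\fp{\mathfrak{p}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\NF{N_{\rm f}}

\begin{document}

\begin{center}
{\Large\bf Existence and Multiplicity of Non-Abelian Vortices\\[2mm]
in Three Dimensional Gauge Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the master equations of topological BPS vortices on the plane in
Yang-Mills (YM) and Chern-Simons (CS) theories with a generic gauge group
$U(1)\times G'$ and arbitrary positive couplings. In both theories we prove that
every moduli matrix obeying the Higgs-phase boundary condition gives a solution.
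In the YM case the solution is globally unique. In the CS case the conjectured
uniqueness is false, even in the Abelian model: twelve explicitly placed zeros
support at least three solutions, and $n$ zeros can support
$3^{\lfloor n/12\rfloor}$. Local uniqueness fails too, and for non-Abelian groups
one moduli matrix can carry a continuous family of solutions. Finally, we give
a counterexample to the expected vanishing theorem in the $U(2)$ CS theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Gauge fields in $2+1$ dimensions can be governed by a Yang-Mills (YM) term or by
a Chern-Simons (CS) term. With a suitable Higgs potential, either choice leads to
vortices saturating a Bogomol'nyi bound. The self-dual Abelian CS vortices were
found in Refs.~\cite{HKP,JLW}. Vortices with non-Abelian orientational moduli
appeared in $U(N)$ YM theory \cite{HT} and later in $U(N)$ CS theory \cite{AS}.
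Both were then extended to gauge groups $U(1)\times G'$ \cite{Eto08,Gud09}.

The moduli matrix formalism \cite{Eto05} describes all these vortices by a
holomorphic matrix $H_0(z)$ and a Hermitian matrix $\Omega$ obeying the master
equation. The moduli space can be read off from $H_0$ if that equation has
exactly one solution. This is assumed for YM theory in Ref.~\cite{Eto08} and
conjectured for CS theory in Ref.~\cite{Gud09}. Eto and Gudnason \cite{EG10}
computed the index of the fluctuation operator $\mathbb D$ in both theories. For
YM theory they proved \emph{local} uniqueness, meaning that the linearized master
equation has no normalizable solution. For topological CS vortices they expected
local uniqueness and the vanishing theorem $\ker\mathbb D^\dag=0$. They left these
two statements open, together with existence and global uniqueness in both
theories.

On the YM side, Taubes' theorem \cite{Taubes} has been extended to diagonal
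Ans\"atze \cite{LY}. Venugopalan and Woodward \cite{VW} proved a general
Hitchin-Kobayashi correspondence on the plane, assuming that \emph{every} vacuum
has a finite stabilizer. This covers $U(N)$. It does not cover $G'=SO(N)$,
$N\ge3$, or $G'=USp(2M)$, $M\ge2$, whose vacuum manifolds contain points with
unbroken $SO(N-1)$ or $USp(2M-2)$.

On the CS side, existence is known in the Abelian model \cite{Wang,SY} and for
systems obtained from diagonal Ans\"atze \cite{Yang,CHLS}. Choe \cite{Choe}
proved uniqueness in the Abelian model when the zeros are all very close together
or all very far apart. For general positions the question has, to our knowledge,
remained open; see Ref.~\cite{HL}. Multiple solutions are known on a torus
\cite{Tar96}, where no boundary condition selects the Higgs phase.

In this paper we answer these questions for topological vortices.
\begin{enumerate}
\item In both theories a solution exists for every admissible moduli matrix,
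every $G'$ and all positive couplings, with no Ansatz (Theorem~\ref{th:exist}).
\item In YM theory it is globally unique (Theorem~\ref{th:YM}).
\item In CS theory both global and local uniqueness fail for every gauge group.
The number of solutions can grow exponentially with the vortex number
(Theorem~\ref{th:CS}).
\item The vanishing theorem fails in $U(N)$ CS theory, $N\ge2$
(Theorem~\ref{th:van}).
\end{enumerate}

The existence proof uses the functional of Donaldson and Simpson \cite{DS}, which
underlies the correspondence on compact surfaces \cite{BM}. It extends the
variational method of Refs.~\cite{Wang,Yang} to non-commuting fields. The
counterexamples use the monotone scheme of Refs.~\cite{SY,CY} and Amann's index
argument \cite{Amann}. The main new ingredient there is a pair of explicit
barriers which no single solution can respect simultaneously.

The paper is arranged as follows. Secs.~\ref{sec:model} and \ref{sec:mm} fix the
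equations and boundary conditions. Sec.~\ref{sec:exist} treats existence,
Sec.~\ref{sec:unique} uniqueness, and Sec.~\ref{sec:van} the vanishing theorem.
Sec.~\ref{sec:concl} contains a discussion and the remaining problems.

\section{The model and notation}\label{sec:model}

We follow the conventions of Ref.~\cite{EG10}. The gauge group $G\subset U(N)$
is generated by the overall $U(1)$ and a compact connected semisimple group
$G'\subset SU(N)$. The Abelian model $N=1$ is included. The Higgs field $H$ is an
$N\times\NF$ matrix with $\NF\ge N$. We write $\D_i=\p_i+iA_i$,
$\D=\frac12(\D_1-i\D_2)$, $\bar\D=\frac12(\D_1+i\D_2)$ and $\Delta=4\p\bar\p$.
The Hermitian generators obey $\Tr[t^\alpha t^\beta]=\frac12\delta^{\alpha\beta}$
with $t^0={\bf 1}_N/\sqrt{2N}$, and $\fp$ is their real span.

Let $c_0>0$ be a constant for $U(1)$ and $c_a>0$ a common constant for the
generators of $G'$. Define
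\begin{equation}
\Pi(X)=\sum_\alpha c_\alpha\Tr[Xt^\alpha]\,t^\alpha\ ,\qquad
\phi(H)=\Pi(HH^\dag-v^2{\bf 1}_N)\ .
\end{equation}
On $\fp$ we use the invariant inner product
$(X,Y)=\sum_\alpha X^\alpha Y^\alpha/c_\alpha$ and its norm $|\cdot|$, extended
to a Hermitian norm on $\fp\otimes\C$. Then $(\Pi(X),Y)=\Tr[XY]$ for Hermitian
$X$ and $Y\in\fp$. For any matrix, $\Tr|X|^2$ means $\Tr[XX^\dag]$. A \emph{Higgs
vacuum} is a matrix $H$ of rank $N$ with $\phi(H)=0$. The letters $c,C$ without
an index denote positive constants which may change from line to line.

In both theories the BPS equations have the form
\begin{equation}
\bar\D H=0\ ,\qquad F_{12}=\cN(H)\ . \label{eq:BPS}
\end{equation}
The two cases are
\begin{align}
\text{YM}:&\quad \cN=\phi\ , && c_0=e^2\ ,\quad c_a=g^2\ ,\\
\text{CS}:&\quad \cN=\Pi\big(\{\phi,HH^\dag\}\big)\ ,
&& c_0=4\pi/\kappa\ ,\quad c_a=4\pi/\mu\ .
\end{align}
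We take $\kappa,\mu>0$. Reversing both signs leaves Eq.~(\ref{eq:BPS}) unchanged.

\section{The moduli matrix method}\label{sec:mm}

\subsection{Master equation and boundary condition}

The first BPS equation is solved by $H=S^{-1}H_0(z)$, $\bar A=-iS^{-1}\bar\p S$,
with $S\in G^\C$ and $H_0$ entire. In terms of $\Omega=SS^\dag\in\exp\fp$, the
second one is the master equation
\begin{equation}
-2\bar\p(\p\Omega\,\Omega^{-1})=S\,\cN(S^{-1}H_0)\,S^{-1}\ . \label{eq:master}
\end{equation}

Fix a Higgs vacuum $H_\infty$. Let $n_0$ be the greatest common divisor of the
degrees of the homogeneous $G'$-invariant polynomials which do not vanish at
$H_\infty$. Following Ref.~\cite{Eto08}, we call $H_0$ \emph{admissible}, with
vortex number $k\in\Z_{\ge0}$ and winding number $\nu=k/n_0$, if
\begin{equation}
I(H_0(z))=I(H_\infty)\,z^{d\nu}+o(|z|^{d\nu})\ ,\qquad |z|\to\infty\ ,
\label{eq:adm}
\end{equation}
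for every homogeneous holomorphic $G'$-invariant polynomial $I$, where $d$ is its
degree. This includes the semi-local and fractional vortices. A \emph{topological
solution} is a smooth solution of Eq.~(\ref{eq:master}) with $\phi(H)\to0$ at
infinity.

\subsection{Complex gauge transformations}

For $\theta\in\fp$ and any $H$,
\begin{equation}
\frac{d}{d\tau}\big(\phi(e^{\tau\theta}H),\theta\big)
=2\Tr|\theta e^{\tau\theta}H|^2\ge0\ . \label{eq:mono}
\end{equation}
If $H$ ranges over a compact set of Higgs vacua, $|\theta|=1$ and $0\le\tau\le1$,
the right-hand side has a positive lower bound. On such a set, therefore,
\begin{equation}
\big(\phi(e^sH),s\big)\ge c\,|s|\min(|s|,1)\ ,\qquad s\in\fp\ . \label{eq:stable}
\end{equation}

Under $\delta S^{-1}=(\xi+i\vartheta)S^{-1}$ with $\fp$-valued fields
$\xi,\vartheta$, the magnetic field changes by
\begin{equation}
\delta F_{12}=\D_i\D_i\xi+i[\vartheta,F_{12}]\ . \label{eq:dF}
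\end{equation}
Given a $\fp$-valued field $s$, consider the path $Se^{-\tau s}$, $0\le\tau\le1$.
Its Higgs field is $e^{\tau s}H$. Call its covariant derivative $\D^\tau$ and its
magnetic field $F^\tau$. We have $\bar\D^\tau s=e^{\tau\,\ad s}\bar\D s$, and we set
\begin{equation}
K(\tau)\equiv\sum_i|\D^\tau_is|^2=4\big|e^{\tau\,\ad s}\bar\D s\big|^2
\ge\big|\nabla|s|\big|^2\ ,
\end{equation}
where the last step is Kato's inequality. By Eq.~(\ref{eq:dF}),
\begin{equation}
\p_\tau(F^\tau,s)=\tfrac12\Delta|s|^2-K(\tau)\ . \label{eq:path}
\end{equation}
Integrating over $\tau$ gives
\begin{equation}
|s|\,\Delta|s|\ge(F^1-F^0,s)\qquad\text{wherever }s\ne0\ . \label{eq:sub}
\end{equation}

\subsection{The reference configuration}

\begin{lemma}\label{lem:ref}
For admissible $H_0$ there are a smooth $S_*:\C\to G^\C$ and a radius $R$ such
that $H_*=S_*^{-1}H_0$ lies in a compact set of Higgs vacua for $|z|\ge R$. The
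magnetic field $F_*$ is $O(|z|^{-2-2/n_0})$, and
$\log\det(S_*S_*^\dag)=2N\nu\log|z|+O(1)$.
\end{lemma}

\begin{proof}
The $G'$ moment map vanishes at $H_\infty$, so its $G'^\C$ orbit is closed by the
Kempf-Ness theorem. Its stabilizer is trivial since it has rank $N$. By Luna's
slice theorem \cite{Luna}, the quotient map defined by the invariants is then a
holomorphically trivial principal $G'^\C$ bundle over a small neighborhood of the
image of $H_\infty$.

Put $z=x^{-n_0}$. By Eq.~(\ref{eq:adm}) and the removable singularity theorem,
\[
x^kH_0(x^{-n_0})=\gamma(x)Z(x)
\]
for small $x\neq0$. Here $\gamma\in G'^\C$ is holomorphic in the punctured disc,
and $Z$ is holomorphic in the whole disc with $Z(0)=H_\infty$. By
Eq.~(\ref{eq:mono}) the derivative of $\sigma\mapsto\phi(e^\sigma H_\infty)$ at
$\sigma=0$ is positive definite. The implicit function theorem gives a smooth
$\sigma(x)\in\fp$ with $\sigma(0)=0$ and $\phi(e^\sigma Z)=0$.

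Set $S=x^{-k}\gamma e^{-\sigma}$, so that $S^{-1}H_0=e^\sigma Z$. By
Eq.~(\ref{eq:stable}), only one value of $SS^\dag$ makes $S^{-1}H_0(z)$ a Higgs
vacuum. Hence $\Omega_*=SS^\dag$ is single valued in $z$. Since $x^{-k}\gamma$ is
holomorphic, the connection is smooth in the $x$-disc, and its magnetic field in
the $z$-plane is $O(|dx/dz|^2)$. The determinant formula follows from
$\det\gamma=1$. Finally, extend $\log\Omega_*$ smoothly to the plane with a cutoff
and take $S_*=\Omega_*^{1/2}$.
\end{proof}

Every $\Omega$ can now be written uniquely as $S_*e^{-2s}S_*^\dag$ with $s\in\fp$,
and then $H=e^sH_*$ up to a gauge transformation. By Eq.~(\ref{eq:stable}), a
solution is topological if and only if $s\to0$ at infinity.

\section{On the existence of solutions}\label{sec:exist}

\begin{theorem}\label{th:exist}
In both YM and CS theory, with any $G'$ and any positive couplings, every
admissible $H_0$ has a topological solution. Every topological solution has
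finite energy and magnetic flux $2\pi N\nu$.
\end{theorem}

We first give a general argument and then apply it to the two theories.

\subsection{The variational problem}

For a variation $\delta s$, let $\xi$ be the Hermitian part of
$\delta(e^s)e^{-s}$. Explicitly $\xi=\frac{\sinh\ad s}{\ad s}\,\delta s$, so the
map $\delta s\mapsto\xi$ is invertible.

\begin{lemma}\label{lem:var}
Let $\cN$ be a smooth $\fp$-valued function of $H$, and let $W(z,s)$ be smooth
with $W(z,0)=0$. Suppose that
\begin{itemize}
\item[(i)] $\delta W=(\cN(e^sH_*),\xi)$;
\item[(ii)] $(\cN(e^sH_*),s)\ge-C|s|$ for all $z$ and $s$;
\item[(iii)] $W\ge c\min(|s|^2,1)$ for $|z|\ge R$.
\end{itemize}
Then $F_{12}=\cN(H)$ has a smooth solution with $s\to0$ at infinity.
\end{lemma}

\begin{proof}
Use the path of Sec.~\ref{sec:mm} starting at $S_*$, and define
\begin{equation}
\mathcal I[s]=\int_\C\big[\cE-(F_*,s)+W\big]\ ,\qquad
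\cE=\int_0^1(1-\tau)K(\tau)\,d\tau\ .
\end{equation}
The density $\cE$ is a quadratic form in $\D_is$. It is uniformly positive
definite when $s$ is bounded, and always $\cE\ge\frac12|\nabla|s||^2$.

\emph{Step 1: the Euler-Lagrange equation.} Let $s$ be smooth and $\delta s$
compactly supported. Write
$\delta(e^{\tau s})e^{-\tau s}=\xi_\tau+i\vartheta_\tau$. Equality of mixed
derivatives gives $\delta s-\p_\tau\xi_\tau=i[\vartheta_\tau,s]$. With
Eq.~(\ref{eq:dF}) we find
\[
\delta(F^\tau,s)-\p_\tau(F^\tau,\xi_\tau)
=(\D^\tau_i\D^\tau_i\xi_\tau,s)-(\D^\tau_i\D^\tau_is,\xi_\tau)\ ,
\]
which integrates to zero over the plane. By Eq.~(\ref{eq:path}),
$\cE-(F_*,s)=\frac14\Delta|s|^2-\int_0^1(F^\tau,s)\,d\tau$. Therefore
$\delta\mathcal I=\int_\C(\cN-F_{12},\xi)$.

\emph{Step 2: an $L^2$ bound.} Let $s$ be bounded with $s,\D_is\in L^2$. Put
$r=|s|$, $d=\|\nabla r\|_2$ and $m=\int\min(r^2,1)$. The function $f=(r-1)_+$
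vanishes outside a set of area at most $m$, so $\|f\|_2\le m^{1/4}\|f\|_4$.
Ladyzhenskaya's inequality
\begin{equation}
\|f\|_4^4\le2\|f\|_2^2\,\|\nabla f\|_2^2 \label{eq:lady}
\end{equation}
then yields
\[
\|r\|_4\le m^{1/4}(1+\sqrt2\,d)\ ,\qquad \|r\|_2\le m^{1/2}(1+\sqrt2\,d)\ .
\]
Conditions (i) and (ii) imply $W\ge-Cr$. Using this for $|z|<R$, condition (iii)
for $|z|\ge R$, and $F_*\in L^{4/3}$, we obtain
\begin{equation}
\mathcal I\ge\int\cE+cm-C\|r\|_4\ge\tfrac12d^2+cm-Cm^{1/4}(1+d)\ .
\end{equation}
Thus $\mathcal I$ is bounded below. On the set $\mathcal I\le\mathcal I[0]=0$,
both $\|s\|_2$ and $\int\cE$ are bounded independently of $\sup|s|$.

Now minimize $\mathcal I$ subject to $|s|\le\Lambda$. A minimizing sequence has a
subsequence converging almost everywhere, with $s$ and $\D_is$ converging weakly
in $L^2$. The coefficients of $\cE$ converge boundedly almost everywhere, so
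$\int\cE$ is lower semicontinuous. So is $\int W$, by Fatou's lemma, and the linear
term converges. Hence a minimizer $s$ exists.

\emph{Step 3: the constraint is inactive.} For a smooth scalar function
$\lambda>0$, using $(\ad s)s=0$,
\[
\cE[\lambda s]=\int_0^\lambda(\lambda-\tau)K(\tau)\,d\tau
+\tfrac12\lambda\nabla\lambda\cdot\nabla|s|^2+\tfrac12|s|^2|\nabla\lambda|^2\ .
\]
Take $\lambda=1-\epsilon\eta$, where $\eta\ge0$ is a test function and
$\epsilon>0$ is small. This respects the constraint. Differentiating at
$\epsilon=0$ and using $K\ge0$ and (ii) gives
$\int(-\frac12\nabla\eta\cdot\nabla|s|^2+C\eta|s|)\ge0$. In other words
$\Delta|s|^2\ge-C\|s\|_\infty$ weakly. The mean value inequality gives, for every
$\rho>0$,
\begin{equation}
|s(z)|^2\le\frac1{\pi\rho^2}\int_{B_\rho(z)}|s|^2+C\rho^2\|s\|_\infty\ .
\end{equation}
With $\rho=1$ this bounds $\|s\|_\infty$ independently of $\Lambda$. We choose
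$\Lambda$ above that bound. Letting first $|z|\to\infty$ and then $\rho\to0$ shows
that $s\to0$.

\emph{Step 4: regularity.} Replacing $s$ in a small disc by its harmonic extension
preserves the constraint. Minimality gives, for almost every $\rho$,
\[
\int_{B_\rho}|\nabla s|^2\le C\rho\oint_{\p B_\rho}|\nabla s|^2+C\rho^2\ .
\]
The left-hand side thus decays like a power of $\rho$, and $s$ is H\"older
continuous by Morrey's Dirichlet growth theorem. A H\"older continuous weak
solution of an elliptic system with smooth coefficients and quadratic gradient
growth is smooth \cite{Morrey}. Step 1 now gives $F_{12}=\cN$.
\end{proof}

\subsection{Yang-Mills-Higgs theory}

Take $W=\frac12\Tr[(e^{2s}-{\bf 1}_N)H_*H_*^\dag]-v^2\Tr\,s$. Condition (i) follows
from $\Tr\,\delta s=\Tr\,\xi$. Condition (ii) follows from Eq.~(\ref{eq:mono}),
since $\phi(H_*)$ is bounded. Condition (iii) follows by integrating
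Eq.~(\ref{eq:stable}) along the ray from $0$ to $s$. Lemma~\ref{lem:var} gives a
topological solution.

\subsection{Chern-Simons-Higgs theory}

Here $\delta(\frac12|\phi|^2)=\Tr[\phi\{\xi,HH^\dag\}]=(\cN,\xi)$. To secure (ii) we
truncate this potential. Choose $b_0$ larger than all values of $|\phi|^2$ on the
ball $\Tr|H|^2\le Nv^2$. Let $\beta$ be smooth and non-decreasing, equal to the
identity on $[0,b_0]$ and constant for large arguments. Take
\[
W=\tfrac12\beta\big(|\phi(e^sH_*)|^2\big)-\tfrac12\beta\big(|\phi(H_*)|^2\big)\ .
\]
Then (i) holds with $\cN$ replaced by $\beta'(|\phi|^2)\,\cN$. This function has
compact support in $H$, which gives (ii). Eq.~(\ref{eq:stable}) gives (iii). We
obtain a solution of $F_{12}=\beta'\cN$.

To remove the truncation, note that $\bar\D H=0$ implies
\begin{equation}
\tfrac12\Delta\Tr|H|^2=\Tr|\D_iH|^2+\Tr[F_{12}HH^\dag]\ . \label{eq:bochner}
\end{equation}
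Since $\Pi(HH^\dag)=\phi+\frac12c_0v^2{\bf 1}_N$, we have
\[
\Tr[\cN HH^\dag]=2\Tr|\phi H|^2+c_0v^2|\phi|^2
+\tfrac12c_0^2v^4\big(\Tr|H|^2-Nv^2\big)\ .
\]
Hence $\Tr|H|^2$ is subharmonic wherever it exceeds $Nv^2$, which is its limit at
infinity. It follows that $\Tr|H|^2\le Nv^2$ everywhere. Thus $\beta'=1$, and the
original equation holds.

\subsection{Flux and energy}

Consider any topological solution. For large $|z|$ we have $(\cN,s)\ge c|s|^2$.
In YM theory this is Eq.~(\ref{eq:stable}). In CS theory it follows from
$(\cN,s)=|\Pi(\{s,H_*H_*^\dag\})|^2+O(|s|^3)$. By Eq.~(\ref{eq:sub}),
$\Delta|s|\ge c|s|-|F_*|$ there. Comparison with a large multiple of
$|z|^{-2-2/n_0}$ shows that $s$, $\phi$ and $F_{12}$ are $O(|z|^{-2-2/n_0})$.

In particular $\Tr F_{12}=-\frac12\Delta\log\det\Omega$ is integrable, and the
growth of $\det\Omega$ in Lemma~\ref{lem:ref} gives $-\int\Tr F_{12}=2\pi N\nu$.
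Testing Eq.~(\ref{eq:bochner}) against dilated cutoff functions shows that
$\D_iH\in L^2$. The other terms in the energy density are $O(|\phi|^2)$. This
completes the proof of Theorem~\ref{th:exist}.

\section{On the uniqueness of solutions}\label{sec:unique}

\subsection{Yang-Mills-Higgs theory}

\begin{theorem}\label{th:YM}
In YM theory every admissible $H_0$ has exactly one topological solution $\Omega$.
\end{theorem}

\begin{proof}
This is the usual convexity argument. Write two solutions as $\Omega_1=S_1S_1^\dag$
and $\Omega_2=S_1e^{-2s}S_1^\dag$. Both approach the reference configuration, so
$s\to0$. By Eqs.~(\ref{eq:sub}) and (\ref{eq:mono}),
\[
|s|\,\Delta|s|\ge\big(\phi(e^sH_1)-\phi(H_1),s\big)\ge0
\]
wherever $s\neq0$. The maximum principle gives $s=0$.
\end{proof}

\subsection{Chern-Simons-Higgs theory}

From now on we measure $H$ in units of $v$ and lengths in units of
$\kappa/(4\pi v^2)$. Let $P$ be a monic polynomial of degree $n\geq1$. For
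$H_0=P(z)({\bf 1}_N,0)$ and $\Omega=e^\psi{\bf 1}_N$, the $G'$ part of the master
equation is trivially satisfied. What remains is the Abelian equation
\begin{equation}
\Delta\psi=y(1-y)\ ,\qquad y\equiv|P|^2e^{-\psi}\to1\quad(|z|\to\infty)\ .
\label{eq:ab}
\end{equation}
For $U(N)$ with $\kappa=\mu$, the same equation also describes
$H_0=\diag(P,1,\ldots,1)$, which has vortex number $n$. The function $y$ is gauge
invariant, and $y<1$ by the strong maximum principle.

\begin{theorem}\label{th:CS}
Consider CS theory with $H_0=P(z)({\bf 1}_N,0)$, and let $n\ge12$.
\begin{itemize}
\item[(a)] For any $G'$ and any couplings, there is a non-empty open set of monic
polynomials $P$ of degree $n$ having at least $3^{\lfloor n/12\rfloor}$ gauge
inequivalent topological solutions.
\item[(b)] For some $P$ of degree $n$ there is a topological solution at which the
linearized master equation has a non-zero normalizable solution.
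\item[(c)] If $\kappa=\mu$ and $P$ is as in (a), the solutions with this fixed
$H_0$ contain the Grassmannians $Gr_{N,r}$ for $G=U(N)$, and contain $G'/U(M)$ for
$G'=SO(2M),USp(2M)$.
\end{itemize}
\end{theorem}

For part (b), and in Sec.~\ref{sec:van}, we use \emph{Choe's theorem} \cite{Choe}
(Theorem B of Ref.~\cite{HL}). It states that for each $n$ there is a constant
$C_n$ such that Eq.~(\ref{eq:ab}) has exactly one solution if the distances between
distinct zeros of $P$ are all at least $C_n$, or all at most $1/C_n$.

\subsubsection{Barriers}\label{sec:barriers}

A \emph{profile} is a function $y=|P|^2e^{-\psi}\le1$, with $\psi$ continuous, which
is bounded away from zero near infinity. It is a \emph{lower barrier} if
$\Delta\psi\le y(1-y)$ weakly, and an \emph{upper barrier} if
$\Delta\psi\ge y(1-y)$ weakly. By Kato's inequality, a profile is an upper barrier
if it is locally a minimum of finitely many functions obeying the latter inequality
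with smooth $\psi$.

A simple upper barrier is
\begin{equation}
y^+=\min\big(1,\,|P|^2e^{C-\psi_0}\big)\ . \label{eq:yplus}
\end{equation}
Here $\psi_0$ is smooth, radial and compactly supported, with $\Delta\psi_0=\frac14$
on an open disc containing the zeros, and $C$ is large. Any given profile lies
below $y^+$ once $C$ is large enough.

For a non-constant polynomial $f$, put
\[
\ell[f]=\frac{2t}{1+t^2}\ ,\qquad t=\min(|f|^2,1)\ .
\]

\begin{lemma}\label{lem:lower}
Let $P$ be a constant multiple of $\prod_if_i$. Suppose the sets $\{|f_i|\le1\}$
are disjoint and $|f_i'|^2\le\frac1{21}$ on the $i$-th one. Then
$y=\frac35\prod_i\ell[f_i]$ is a lower barrier.
\end{lemma}

\begin{proof}
The function $\psi$ is $C^{1,1}$, since $2t/(1+t^2)$ is stationary at $t=1$. It is
harmonic outside the sets. On the $i$-th set,
\[
\Delta\psi=\frac{16\,t\,|f_i'|^2}{(1+t^2)^2}\ ,\qquad
y(1-y)=\frac{\frac65t\big[(t-\frac35)^2+\frac{16}{25}\big]}{(1+t^2)^2}\ ,
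\]
and $\frac{16}{21}<\frac{96}{125}$.
\end{proof}

We use two kinds of factors. If the zeros $z_i$ are more than $\sqrt{84}$ apart, we
may take the \emph{separated} factors $(z-z_i)/\sqrt{21}$. For any polynomial $Q$
we may take the \emph{wide} factor $f=\eta Q$ with $\eta$ small, because
$|f'|=O(\eta^{1/\deg Q})$ on $\{|f|\le1\}$. Both $\eta$ and the data of $y^+$ can
be chosen uniformly on compact families of monic polynomials of fixed degree.

Next we turn Eq.~(\ref{eq:ab}) into a fixed point problem. Represent a profile by
the bounded continuous function $u=\log(1+|P|^2)-\psi$, and define
\begin{equation}
\cT u=(1-\Delta)^{-1}\big[u+y(1-y)-\Delta\log(1+|P|^2)\big]\ .
\end{equation}
The $u$-derivative of the bracket is $(1-y)(1+2y)$, so the bracket is strictly
increasing in the range $y\le1$. The kernel of $(1-\Delta)^{-1}$ is positive.
Hence $\cT$ maps the closed convex set of profiles between an ordered pair of
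lower and upper barriers into itself. A fixed point which is not itself one of
the barriers has $u$ strictly between them at every point.

We work in the Banach space $X$ of continuous functions with finite norm
$\sup|u|/(1+|z|)$. On uniformly bounded sets this norm describes locally uniform
convergence. On each order interval $\cT$ is therefore continuous. It is compact
because $\nabla\cT u$ is uniformly bounded.

All our lower barriers equal $\frac35$ outside finitely many discs $B_\rho(z_j)$.
For a fixed point above such a barrier, $w=-\log y$ obeys $0\le w<1$ and
$\Delta w\ge y^2w\ge\frac14w$ outside the discs. The maximum principle for bounded
functions gives there
\begin{equation}
1-y\le w\le\sum_je^{-(|z-z_j|-\rho)/2}\ . \label{eq:decay}
\end{equation}
Thus every fixed point is a smooth solution of Eq.~(\ref{eq:ab}), including its
boundary condition. It cannot equal any of our barriers, which are identically
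$\frac35$ or $1$ near infinity.

\subsubsection{Twelve vortices}

Consider
\begin{equation}
Q(z)=(z^3+5.3^3)(z^9-14^9)\ . \label{eq:Q}
\end{equation}
Its zeros form a triangle inside a nonagon. The smallest squared distances within
the triangle, within the nonagon and between the two are
\[
3\cdot5.3^2=84.27\ ,\qquad 784\sin^220^\circ>90\ ,\qquad
224.09-148.4\cos20^\circ>84.5\ ,
\]
where we used $\sin20^\circ>0.34$ and $\cos20^\circ<0.94$. The separated factors
therefore give a lower barrier. Since $5.3^2>21$, its value at the origin is
$\frac35$.

We now construct an upper barrier which is very small at the origin. Put
$\zeta=z/14$ and $\varepsilon=(5.3/14)^3<0.055$, and define
\[
p=(\zeta^3+\varepsilon)(\zeta^9-1)\ ,\qquad
q=13\int_0^\zeta p\,d\zeta=\zeta\,(p+p_1)\ ,\qquad
p_1=\tfrac3{10}\varepsilon\zeta^9-\tfrac94\zeta^3-12\varepsilon\ .
\]
On the disc $|z|\le21$, that is $|\zeta|\le\frac32$, let
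\begin{equation}
Y=\frac{3|p|^2}{6000+|q|^2}\ .
\end{equation}
The corresponding $\psi$ satisfies
\[
\Delta\psi-Y(1-Y)=\frac{3|p|^2}{(6000+|q|^2)^2}
\left[6000\Big(\frac{169}{147}-1\Big)-\big(|q|^2-3|p|^2\big)\right].
\]
The constant in the square bracket exceeds $897$. On the disc,
$|p_1|<0.64+7.6+0.66<9$, and so
\begin{equation}
|q|^2-3|p|^2\le\tfrac94(|p|+9)^2-3|p|^2=729-\tfrac34(|p|-27)^2\ . \label{eq:729}
\end{equation}
Hence $\Delta\psi\ge Y(1-Y)$ throughout the disc.

On the boundary circle, $|p|>3.32\times37.4>124$. Eq.~(\ref{eq:729}) gives
$|q|^2-3|p|^2<-6300$ there, which means $Y>1$. Therefore $\min(Y,1)$, extended by
$1$ outside the disc, is an upper barrier. We denote it by $\hat Y$. At the origin
$\hat Y=\varepsilon^2/2000<2\times10^{-6}$.

For small $\eta$ the wide lower barrier $\frac35\ell[\eta Q]$ lies below both
$\hat Y$ and the separated lower barrier. Indeed it is at most
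$\frac65\eta^2|Q|^2$, whereas the other two are at least $c|Q|^2$ in the disc and
at least $\frac35$ outside it.

Apply Schauder's theorem once between the separated barrier and $y^+$, and once
between the wide barrier and $\hat Y$. We obtain two topological solutions with the
same moduli matrix (\ref{eq:Q}), satisfying respectively
\begin{equation}
y(0)>\tfrac35\qquad\text{and}\qquad y(0)<2\times10^{-6}\ .
\end{equation}

\subsubsection{Many vortices}

We now prove part (a). Let $J=\lfloor n/12\rfloor$. Form $P$ from $J$ translates of
$Q$ and $n-12J$ single zeros. Place these clusters and single zeros so far apart
that the regions where their barriers are non-constant are disjoint.

For $\tau\in\{\mathsf s,\mathsf d,*\}^J$ define an order interval $E_\tau$ as
follows.
\begin{itemize}
\item The lower barrier uses the separated factors for cluster $j$ if
$\tau_j=\mathsf s$, and the wide factor otherwise. Single zeros always get
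separated factors.
\item The upper barrier is the minimum of $y^+$ and the translates of $\hat Y$
belonging to the clusters with $\tau_j=\mathsf d$.
\end{itemize}
For large $C$ in Eq.~(\ref{eq:yplus}), each $E_\tau$ is non-empty and invariant
under $\cT$. All of them lie in $E=E_{*\cdots*}$.

For each cluster, the conditions $\mathsf s$ and $\mathsf d$ each add to the
definition of $E$ one inequality for $u$ on a compact disc. The two conditions are
incompatible at the center of the cluster. A fixed point which satisfies one of
them satisfies it strictly. Thus the fixed points in $E_\tau$ lie in its interior
relative to $E$. By the permanence, excision and normalization properties of the
fixed point index \cite{Amann}, their total index in $E$ equals the index of $\cT$
on the convex set $E_\tau$, which is $1$.

Classify the fixed points in $E$ by whether each cluster satisfies $\mathsf s$,
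$\mathsf d$ or neither. This gives $3^J$ classes, each open and closed in the fixed
point set. By inclusion-exclusion, a class with $i$ clusters of the third kind has
index $(1-1-1)^i=(-1)^i$. No class is therefore empty.

The numerical inequalities used for $Q$ are strict. They persist when the zeros are
moved slightly and $q$ is defined by the same integral. This proves (a).

\subsubsection{Failure of local uniqueness}

Let $P=\prod_i(z-z_i)$ be as in (a), and set $P_\lambda=\prod_i(z-\lambda z_i)$ for
$0\le\lambda\le1$. Consider the solutions between $\frac35\ell[\eta P_\lambda]$ and
$y^+$. Choose $\eta$ and $C$ independently of $\lambda$, and such that at least two
solutions are included at $\lambda=1$.

Let $C_0(\C)$ be the space of continuous functions vanishing at infinity, with the
supremum norm. By Eq.~(\ref{eq:decay}) and the gradient bound, these pairs
$(\lambda,u)$ form a compact subset of $[0,1]\times C_0(\C)$. Any nearby solution
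also lies between the barriers. This is because $y\le1$ is automatic, the other
upper inequality is strict on a compact disc, and the lower one holds with a
uniform gap in $u$.

The derivative of $\cT$ is $(1-\Delta)^{-1}(1-y)(1+2y)$, a compact operator on
$C_0(\C)$. Suppose it never had the eigenvalue $1$. By the implicit function theorem
and compactness, the number of solutions would be finite and independent of
$\lambda$. But for small $\lambda$ there is only one, by Choe's theorem. So at some
solution there is a non-zero $\chi\in C_0(\C)$ with
\begin{equation}
\Delta\chi=y(2y-1)\chi\ .
\end{equation}
This is the linearized master equation. Its potential tends to $1$, so $\chi$ decays
exponentially. This proves (b).

\subsubsection{Higher rank gauge groups}

Let $\kappa=\mu$, so that $\Pi(X)=X/2$ on $\fp$. Let $\psi_1\ne\psi_2$ solve
Eq.~(\ref{eq:ab}) for the same $P$, and let $\varpi\in\fp$ be a projector. The span
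of ${\bf 1}_N$ and $\varpi$ is a commutative algebra contained in $\fp$. The master
equation therefore decouples, and it is solved by
\begin{equation}
\Omega=e^{\psi_1}\varpi+e^{\psi_2}({\bf 1}_N-\varpi)\ .
\end{equation}
The matrix $H_0$ does not depend on $\varpi$, whereas the gauge invariant
$H^\dag H=H_0^\dag\Omega^{-1}H_0$ determines $\varpi$. The whole conjugacy class of
$\varpi$ thus gives inequivalent solutions. For $U(N)$ we take any projector of rank
$r$. For $SO(2M)$ and $USp(2M)$ we take $\varpi=\diag({\bf 1}_M,0)$, in the basis
where $\diag({\bf 1}_M,-{\bf 1}_M)$ is a generator. This proves (c).

\section{The vanishing theorem for Chern-Simons vortices}\label{sec:van}

Take $G=U(N)$, $\NF=N$ and $\kappa=\mu$. In our units, the equation
$\mathbb D^\dag\chi=0$ of Ref.~\cite{EG10} reads
\begin{equation}
\D\chi_{\rm f}=\tfrac i4\big(\{\chi_{\rm a},HH^\dag\}-\chi_{\rm a}\big)H\ ,\qquad
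\bar\D\chi_{\rm a}=-i\chi_{\rm f}H^\dag\ , \label{eq:adj}
\end{equation}
where $\chi_{\rm f}$ is fundamental and $\chi_{\rm a}$ is adjoint. Eliminating
$\chi_{\rm f}$ gives the linearized master equation. Nevertheless,
Theorem~\ref{th:CS}(b) does not yet contradict the vanishing theorem, because
$\chi_{\rm f}=i(\bar\D\chi_{\rm a})(H^\dag)^{-1}$ may have poles at the vortex
centers. We shall exclude such poles by a rotational symmetry.

\begin{theorem}\label{th:van}
Let $N\ge2$. For every sufficiently large $n$ there are $a\ge0$ and a topological
solution with
\[
H_0=\diag(z^n-a^n,\,z^2,\,1,\ldots,1)
\]
for which Eq.~(\ref{eq:adj}) has a non-zero, smooth, square integrable solution.
\end{theorem}

It suffices to treat $N=2$. We reduce Eq.~(\ref{eq:adj}) to a scalar operator and
show that the bottom of its spectrum changes sign along a connected set of
solutions.

\subsection{Reduction to a scalar operator}

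Take $P_1=z^n-a^n$ with $n\geq3$, $P_2=z^2$ and
$S=\diag(\omega_1^{1/2},\omega_2^{1/2})$. Here $\log\omega_j$ is a solution of
Eq.~(\ref{eq:ab}) for $P_j$ which is invariant under $z\to e^{2\pi i/n}z$. The
solution $\omega_2$ is unique by Choe's theorem, hence radial. Write
$y_j=|P_j|^2/\omega_j$ and $\Sigma=y_1+y_2$.

Let $\chi_{\rm a}$ and $\chi_{\rm f}$ have only a $(1,2)$ entry, and denote that of
$\chi_{\rm a}$ by $\xi$. On this entry $\D=\p-\p\sigma$ and
$\bar\D=\bar\p+\bar\p\sigma$, where $\sigma=\frac12\log(\omega_1/\omega_2)$. Hence
$4[\D,\bar\D]=(y_1-y_2)(1-\Sigma)$. Away from the origin, Eq.~(\ref{eq:adj}) is
equivalent to
\begin{equation}
(\chi_{\rm f})_{12}=i\omega_2^{1/2}\,\frac{\bar\D\xi}{\bar z^2}\ ,\qquad L\xi=0\ ,
\label{eq:chif}
\end{equation}
where
\begin{equation}
L=-4\D\bar\D+y_2(\Sigma-1)=-4\bar\D\D+y_1(\Sigma-1)
=-\D_i\D_i+\tfrac12\Sigma(\Sigma-1)\ . \label{eq:L}
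\end{equation}

Suppose that $\xi$ is smooth and $\Z_n$-invariant, with $L\xi=0$. The function
$h=e^{-\sigma}\bar\D\xi$ satisfies $4\p h=e^{-\sigma}y_2(\Sigma-1)\xi$, which is
$\bar z^2$ times a smooth function. By local solvability of the $\p$-equation, near
the origin $h$ is $\bar z^2$ times a smooth function plus an antiholomorphic
function. Moreover $h(e^{2\pi i/n}z)=e^{2\pi i/n}h(z)$. For $n\ge3$ this forbids the
Taylor terms $1$ and $\bar z$. Thus $h/\bar z^2$ is smooth, and so is $\chi_{\rm f}$.

Let $\lambda_0$ be the bottom of the spectrum of $L$ on $\Z_n$-invariant $L^2$
functions. The vector potential is bounded and the scalar potential tends to $1$,
so the essential spectrum lies in $[1,\infty)$. If $\lambda_0=0$, there is therefore
a smooth eigenfunction with $\xi,\bar\D\xi\in L^2$. Since $\omega_2/|z|^4\to1$,
Eq.~(\ref{eq:chif}) then gives the solution required by the theorem.

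\subsection{A connected set of solutions}

For $0\le a\le a_0$ use the barriers $\frac35\ell[\eta P_1]$ and $y^+$, with $\eta$
and $C$ independent of $a$. They are $\Z_n$-invariant and depend continuously on
$a$. On the invariant subspace of $X$, compose $\cT$ with pointwise truncation to
the interval between them. The resulting map is continuous in $(a,u)$ and has
relatively compact range. Its fixed points are the invariant solutions between the
barriers.

By the Leray-Schauder continuation theorem \cite{LS}, the fixed points $(a,u)$ of
such a map contain a connected set $\mathcal C$ meeting both $a=0$ and $a=a_0$. By
Eq.~(\ref{eq:decay}) and $u=\cT u$, the functions $y_1$ and $\nabla\log\omega_1$
vary continuously on $\mathcal C$ in the supremum norm. Hence $\lambda_0$ is
continuous on $\mathcal C$.

\subsection{The change of sign}

\emph{A point with $\lambda_0>0$.} Fix $n$ and take $a=a_0$ large. By Choe's theorem
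the solution is unique, so it lies above the separated barrier. In particular
$y_1(0)>\frac35$. By Eq.~(\ref{eq:decay}), as $a_0\to\infty$ we have $y_1\to1$
uniformly on $|z|\le a_0/2$. Also $y_2\to1$ uniformly on $|z|\ge a_0/2$. Thus
$\Sigma\ge1-o(1)$ everywhere. In addition, $\Sigma\ge\frac65$ outside a set $U$
whose area $|U|$ is bounded independently of $a_0$.

For $f=|\xi|$, Eq.~(\ref{eq:lady}) gives
$\int_Uf^2\le\frac12\|f\|_2^2+|U|\,\|\nabla f\|_2^2$. The last form of $L$ in
Eq.~(\ref{eq:L}) and Kato's inequality then yield
\[
\langle\xi,L\xi\rangle\ge\|\nabla f\|_2^2+\frac3{25}\int_{\C\setminus U}f^2
-o(1)\|f\|_2^2\ge\big(c-o(1)\big)\|f\|_2^2\ .
\]
For each $n$ we fix $a_0$ so large that $\lambda_0>0$ at this end of $\mathcal C$.

\emph{A point with $\lambda_0<0$.} The function $1/\omega_2$ is integrable, since it
is smooth and at most $|z|^{-4}$. We can therefore fix $R\geq2$, independent of $n$,
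such that
\begin{equation}
3\int_{|z|>R}\frac1{\omega_2}+\frac1{R^2}\int_\C\frac1{\omega_2}
-\int_{|z|<R}\frac{1-y_2}{\omega_2}<0\ . \label{eq:R}
\end{equation}
On $\mathcal C$ the value $y_1(0)$ is zero at $a=0$ and exceeds $\frac35$ at
$a=a_0$. For each $n$, choose a point of $\mathcal C$ with $y_1(0)=R^{-2}$. We study
these solutions as $n\to\infty$.

Put $w=-\log y_1\ge0$. Averaging over the circle $|z|=2a$ and using
$\Delta\log\omega_1\le\frac14$ gives
\[
0\le2\log R+\tfrac14a^2-2n\log2\ .
\]
Hence $a\to\infty$. In $|z|<a$ we have $0\le\Delta w\le w$, and $w(0)$ is fixed. By
Harnack's inequality and elliptic estimates, every subsequence has a further
subsequence converging in $C^2_{\rm loc}$ to an entire solution of
$\Delta w=e^{-w}(1-e^{-w})$.

The limit is radial, because the orders of the symmetry groups tend to infinity.
It is subharmonic, so $y_\infty=e^{-w}\le R^{-2}$. Consequently $\Delta w\le R^{-2}$
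and $w\le w(0)+|z|^2/(4R^2)$. We conclude that
\begin{equation}
\frac1{3R^2}\le y_\infty\le\frac1{R^2}\qquad\text{for }|z|\le2R\ . \label{eq:yinf}
\end{equation}

Let $\theta$ equal $1$ for $|z|\le R$, vanish for $|z|\ge2R$, and be linear in $|z|$
in between. Take the invariant trial function $\xi=e^\sigma\theta$. The second form
of $L$ in Eq.~(\ref{eq:L}) gives
\begin{equation}
a^{-2n}\langle\xi,L\xi\rangle=\int_\C\frac{|1-(z/a)^n|^2}{\omega_2}
\left[\frac{|\nabla\theta|^2}{y_1}+(y_1+y_2-1)\theta^2\right].
\end{equation}
By Eq.~(\ref{eq:yinf}), the upper limit of this expression as $n\to\infty$ is at most
the left-hand side of Eq.~(\ref{eq:R}). Thus $\lambda_0<0$ at the chosen point for
all large $n$.

Since $\mathcal C$ is connected, $\lambda_0$ vanishes somewhere on it. This proves
Theorem~\ref{th:van}.

\section{Conclusion and discussion}\label{sec:concl}

We have shown that every admissible moduli matrix is realized by a topological
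vortex, in both theories and for every gauge group $U(1)\times G'$. In YM theory it
is realized exactly once. This replaces the local uniqueness of Ref.~\cite{EG10} by
a global statement, and it includes the orthogonal and symplectic theories outside
the scope of Ref.~\cite{VW}.

In CS theory the map from solutions to moduli matrices is onto but not one-to-one.
The existence half of the conjecture of Ref.~\cite{Gud09} is thus true for couplings
of equal sign, while the uniqueness half is false. The field $\Omega$ can carry
discrete and continuous data of its own even in the Higgs phase.

There is a simple heuristic picture of the difference. A large CS vortex is a droplet
of the unbroken phase whose flux sits on the boundary, so its radius grows like $n$.
The same number of separated vortices fits in a disc of radius of order $\sqrt n$.
For large $n$, one set of zeros can therefore either carry individual vortices or lie
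deep inside a single droplet. Our two barriers isolate these two states.

At the solutions of Theorem~\ref{th:van}, $\dim\ker\mathbb D$ exceeds the index. The
operator $\mathbb D$ contains a gauge condition, and we do not claim that the surplus
modes are physical moduli. Nor does the theorem concern the different operator studied
in Ref.~\cite{GE21} for the theory with both kinetic terms.

We have not settled the following questions: 1) the smallest degree at which
Eq.~(\ref{eq:ab}) loses uniqueness, which lies between $2$ and $12$; 2) the vanishing
theorem in the Abelian CS model; 3) whether the CS moduli space is everywhere smooth,
with the dimension given by the index; 4) existence for $\kappa\mu<0$; and 5) the
counting of zero-modes of non-topological solitons.

\begin{thebibliography}{99}

\bibitem{HKP} J.~Hong, Y.~Kim and P.~Y.~Pac, Phys.\ Rev.\ Lett.\ {\bf 64} (1990) 2230;
R.~Jackiw and E.~J.~Weinberg, Phys.\ Rev.\ Lett.\ {\bf 64} (1990) 2234.

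\bibitem{JLW} R.~Jackiw, K.~Lee and E.~J.~Weinberg, Phys.\ Rev.\ D {\bf 42} (1990) 3488.

\bibitem{HT} A.~Hanany and D.~Tong, JHEP {\bf 0307} (2003) 037; R.~Auzzi, S.~Bolognesi,
J.~Evslin, K.~Konishi and A.~Yung, Nucl.\ Phys.\ B {\bf 673} (2003) 187.

\bibitem{AS} L.~G.~Aldrovandi and F.~A.~Schaposnik, arXiv:hep-th/0702209.

\bibitem{Eto08} M.~Eto et al., ``Constructing non-Abelian vortices with arbitrary gauge
groups,'' arXiv:0802.1020.

\bibitem{Gud09} S.~B.~Gudnason, ``Non-Abelian Chern-Simons vortices with generic gauge
groups,'' arXiv:0906.0021.

\bibitem{Eto05} M.~Eto, Y.~Isozumi, M.~Nitta, K.~Ohashi and N.~Sakai,
arXiv:hep-th/0511088 and arXiv:hep-th/0602170.

\bibitem{EG10} M.~Eto and S.~B.~Gudnason, ``Zero-modes of non-Abelian solitons in three
dimensional gauge theories,'' arXiv:1009.5429.

\bibitem{Taubes} C.~H.~Taubes, Commun.\ Math.\ Phys.\ {\bf 72} (1980) 277.

\bibitem{LY} C.-S.~Lin and Y.~Yang, Commun.\ Math.\ Phys.\ {\bf 304} (2011) 433.

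\bibitem{VW} S.~Venugopalan and C.~T.~Woodward, ``Classification of affine vortices,''
arXiv:1301.7052.

\bibitem{Wang} R.~Wang, Commun.\ Math.\ Phys.\ {\bf 137} (1991) 587.

\bibitem{SY} J.~Spruck and Y.~Yang, Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire
{\bf 12} (1995) 75.

\bibitem{Yang} Y.~Yang, Commun.\ Math.\ Phys.\ {\bf 186} (1997) 199.

\bibitem{CHLS} S.~Chen, X.~Han, G.~Lozano and F.~A.~Schaposnik, arXiv:1309.1919;
X.~Han, C.-S.~Lin, G.~Tarantello and Y.~Yang, J.\ Funct.\ Anal.\ {\bf 267} (2014) 678.

\bibitem{Choe} K.~Choe, J.\ Math.\ Phys.\ {\bf 46} (2005) 012305.

\bibitem{HL} G.~Huang and C.-S.~Lin, ``Uniqueness of topological solutions of self-dual
Chern-Simons equation with collapsing vortices,'' arXiv:1412.8317.

\bibitem{Tar96} G.~Tarantello, J.\ Math.\ Phys.\ {\bf 37} (1996) 3769.

\bibitem{DS} S.~K.~Donaldson, Proc.\ London Math.\ Soc.\ {\bf 50} (1985) 1;
C.~T.~Simpson, J.\ Amer.\ Math.\ Soc.\ {\bf 1} (1988) 867.

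\bibitem{BM} S.~B.~Bradlow, J.\ Diff.\ Geom.\ {\bf 33} (1991) 169; I.~Mundet i Riera,
J.\ Reine Angew.\ Math.\ {\bf 528} (2000) 41.

\bibitem{CY} L.~A.~Caffarelli and Y.~Yang, Commun.\ Math.\ Phys.\ {\bf 168} (1995) 321.

\bibitem{Amann} H.~Amann, SIAM Rev.\ {\bf 18} (1976) 620.

\bibitem{Luna} D.~Luna, ``Slices \'etales,'' M\'em.\ Soc.\ Math.\ France {\bf 33} (1973)
81; G.~Kempf and L.~Ness, Lecture Notes in Math.\ {\bf 732} (1979) 233.

\bibitem{Morrey} C.~B.~Morrey, \emph{Multiple Integrals in the Calculus of Variations},
Springer (1966); M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and
Nonlinear Elliptic Systems}, Princeton University Press (1983), Ch.~VI.

\bibitem{LS} J.~Leray and J.~Schauder, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 51} (1934) 45.

\bibitem{GE21} S.~B.~Gudnason and M.~Eto, ``The moduli space of non-Abelian vortices in
Yang-Mills-Chern-Simons-Higgs theory,'' arXiv:2106.15483.

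\end{thebibliography}

\end{document}
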